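\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Seshadri constants on projective bundles, and the failure of the Ein--K\"uchle--Lazarsfeld bound in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n$. In characteristic zero, the Seshadri constant $\eps(L,x)$ at a very general point is at least $1/n$ by a theorem of Ein, K\"uchle and Lazarsfeld, and it is at least $1$ according to a conjecture of Ein and Lazarsfeld. We show that both statements are false in every positive characteristic. First, for each $n\geq 4$ we give an explicit projective bundle over a curve on which $\eps(L,x)<1$ at every point. Second, we construct fibre products of projective bundles on which
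\[
\eps(L,x)\leq \exp\Big(-\big(\tfrac12-o(1)\big)\sqrt{n\log n}\Big)
\]
at every point. Thus in positive characteristic no lower bound which is polynomial in $1/n$ can hold.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field, and let $L$ be an ample line bundle on $X$. The \textbf{Seshadri constant} of $L$ at a point $x$, introduced by Demailly \cite{De}, is
\[
\eps(L,x)=\inf_{\Gamma\ni x}\frac{L\cdot\Gamma}{\mult_x\Gamma},
\]
where $\Gamma$ runs over the irreducible curves through $x$. Equivalently, if $D_x$ is the exceptional divisor of the blow-up of $x$, then $\eps(L,x)$ is the largest $\eps$ for which $L-\eps D_x$ is nef on the blow-up.

Examples of Miranda show that $\eps(L,x)$ can be arbitrarily small at special points (see \cite[Section 5.2]{La}). Over $\mathbb{C}$, very general points behave much better. Ein and Lazarsfeld \cite{EL} proved that on a surface
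\begin{equation}\label{eq:EL}
\eps(L,x)\geq 1\quad\text{for very general }x,
\end{equation}
and they conjectured that this holds in all dimensions (see also \cite[Conjecture 5.2.4]{La}). Ein, K\"uchle and Lazarsfeld \cite{EKL} proved that in all dimensions
\begin{equation}\label{eq:EKL}
\eps(L,x)\geq \frac1n\quad\text{for very general }x.
\end{equation}
This estimate has been refined by Nakamaye \cite{Na}, by Cascini and Nakamaye \cite{CN} and by Balla\"y \cite{Ba}.

The proofs differentiate a family of singular divisors with respect to its parameters, and they depend on the characteristic being zero. Musta\c{t}\u{a} and Schwede \cite{MS} showed that lower bounds for Seshadri constants have the same consequences for adjoint linear systems in characteristic $p$ as over $\mathbb{C}$. In the introduction to that paper they raised the problem of finding lower bounds at very general points in characteristic $p$, with \eqref{eq:EL} and \eqref{eq:EKL} as the models. Such bounds are known under further hypotheses. For instance, \eqref{eq:EL} holds if $L$ is globally generated. Sato \cite{Sa} has obtained bounds in dimension at most three under additional assumptions (for surfaces, that $h^0(L)\geq2$), and for adjoint line bundles we refer to R\"osler \cite{Ro} and the references there. To our knowledge, no counterexample to either \eqref{eq:EL} or \eqref{eq:EKL} has been found in any characteristic.

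We give two constructions. They show that both inequalities fail in every positive characteristic.

\textbf{Projective bundles.} The first construction is a projective bundle $\PP(E)$ over a cyclic cover of the line, and it disproves \eqref{eq:EL} in each dimension $n\geq4$. Hacon \cite{Hac} and Fulger and Murayama \cite{FM} have computed the Seshadri constants of vector bundles on curves, and these can be as small as the reciprocal of the rank. Their invariant measures positivity along an entire fibre of $\PP(E)$, so it does not conflict with \eqref{eq:EL}. Here we are concerned with a single point of $\PP(E)$.

\textbf{Fibre products.} The second construction is a fibre product of projective bundles whose ranks are pairwise coprime. It disproves \eqref{eq:EKL}, by a factor which grows faster than any power of $n$.

Both constructions exploit the behaviour of vector bundles under Frobenius pull-back, which need not preserve semistability \cite{Gi}. We compute such a pull-back on a ramified cover of $\PP^1$ by comparing it with a bundle which comes from $\PP^1$. This device is familiar from the work of Brenner \cite{Br} and of Brenner and Kaid \cite{BK} on syzygy bundles over Fermat curves.

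\bigskip

\textbf{Notation.} From now on $k$ is an arbitrary algebraically closed field of characteristic $p>0$, all varieties are defined over $k$, and points are closed points. We write $\PP(E)$ for the bundle of one-dimensional quotients of $E$. Thus if $E$ has rank $r$ on a curve, then $\OO_{\PP(E)}(1)$ has top self-intersection $\deg E$.

The letter $q$ denotes a power of $p$. Given a smooth projective curve $C$ with function field $K$, we write $B$ for the smooth projective curve with function field $K^q$, and
\[
F:C\to B
\]
for the $k$-morphism defined by $K^q\subseteq K$. It is bijective, finite and flat of degree $q$. If $P\in C$ has local ring $\OO_P$ and uniformiser $t$, then the local ring $\OO_{F(P)}$ consists of the $q$-th powers in $\OO_P$, and $t^q$ is a uniformiser for it. Finally, we put $\pi_c(u)=u-c$ for $c\in k$, and $\pi_\infty(u)=1/u$.

\subsection{Statement of results}

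We begin with the conjectured bound \eqref{eq:EL}.

\begin{theorem}[\textbf{Projective bundle estimate}]\label{thm:one}
Let $n\geq4$, let $q\geq n$ be a power of $p$, and put $a=\lfloor (q-1)/(n-1)\rfloor$. There is a vector bundle $E$ of rank $n$ and degree $1$ on a smooth projective curve such that $L=\OO(1)$ is ample on the $n$-fold $X=\PP(E)$, and
\[
\eps(L,x)^3\leq 1-\frac{(n-3)a}{q}<1\qquad\text{for every }x\in X.
\]
\end{theorem}

As $q\to\infty$, the middle expression tends to $2/(n-1)$. So Theorem~\ref{thm:one} already excludes every lower bound which is independent of the dimension. It is compatible with \eqref{eq:EKL}, however, and our main result is the following.

\begin{theorem}[\textbf{Fibre product estimate}]\label{thm:two}
Let $r_1,\dots,r_m\geq2$ be pairwise coprime integers, none divisible by $p$. There are vector bundles $E_1,\dots,E_m$ of ranks $r_1,\dots,r_m$ on a smooth projective curve $B$, and an ample line bundle $L$ on
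\[
X=\PP(E_1)\times_B\cdots\times_B\PP(E_m),
\]
such that
\[
\eps(L,x)^2\leq\frac{2\,(r_1^2+\cdots+r_m^2)}{r_1\cdots r_m}\qquad\text{for every }x\in X.
\]
\end{theorem}

The dimension of $X$ is only $1+\sum_i(r_i-1)$. Taking the $r_i$ to be the first few primes other than $p$, we obtain:

\begin{corollary}\label{cor}
For every $n\geq 2$ there are a smooth projective $n$-fold $X$ over $k$ and an ample line bundle $L$ on $X$ such that
\[
\eps(L,x)\leq \exp\Big(-\big(\tfrac12-o(1)\big)\sqrt{n\log n}\Big)\qquad\text{for every }x\in X.
\]
Here $o(1)\to0$ as $n\to\infty$, uniformly in $p$. In particular, \eqref{eq:EKL} fails in all sufficiently large dimensions.
\end{corollary}

\begin{example}
For $p=2$ and $n=q=4$, Theorem~\ref{thm:one} gives a fourfold with $L^4=1$ and $\eps(L,x)\leq(3/4)^{1/3}$ everywhere. For $p>19$, Theorem~\ref{thm:two} with ranks $3,4,5,7,11,13,17,19$ gives a variety of dimension $72$ with $\eps(L,x)<1/96$ everywhere.
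\end{example}

\begin{remark}
Smooth projective curves, and vector bundles on them, lift to the ring of Witt vectors of $k$. Hence all our pairs $(X,L)$ lift to characteristic zero, and a liftability hypothesis does not restore \eqref{eq:EKL}. The same upper bounds apply to the Frobenius--Seshadri constant of \cite{MS}, since it is at most $\eps(L,x)$.
\end{remark}

\begin{remark}
Our results do not bear on the conjecture \eqref{eq:EL} over $\mathbb{C}$. In characteristic $p$ they leave \eqref{eq:EL} open for $n=2$ and $n=3$. We also do not know whether there is some positive lower bound $c(n)$ at very general points in each fixed dimension. Corollary~\ref{cor} shows how quickly such a bound would have to decay.
\end{remark}

\subsection{Outline of the paper}

In both proofs we pass to the Frobenius cover $C\to B$. There we find, for a general point $x$, a variety of small degree which contains a curvilinear subscheme of length $q$ collapsing to $x$. Section~\ref{sec:2} explains why this bounds $\eps(L,x)$ from above, and gives a test for ampleness. Theorem~\ref{thm:one} is proved in Section~\ref{sec:3}. Section~\ref{sec:4} prepares the matrices and the curves needed for Theorem~\ref{thm:two}, which is proved, together with Corollary~\ref{cor}, in Section~\ref{sec:5}.

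\section{Preliminaries for the projective bundle Theorem~\ref{thm:one}}\label{sec:2}

\subsection{Scheme of the proof}

It is instructive to see why Theorem~\ref{thm:one} has no analogue over $\mathbb{C}$. Let $E$ be an ample bundle of degree $1$ on a curve. Its quotient bundles have positive degree, so its proper subsheaves have degree at most $0$. A point $x\in\PP(E)$ determines a subsheaf $E'\subseteq E$ of colength one, which is therefore semistable of degree $0$. In characteristic zero it follows that $E'$ is nef \cite{Har}. On the blow-up of $x$, the line bundle $L-D_x$ is a quotient of the pull-back of $E'$, and so $\eps(L,x)\geq1$.

In characteristic $p$ we shall arrange that $F^*E$ contains a direct sum of $n-1$ copies of a line bundle of positive degree. Passing from $E$ to $E'$ amounts to imposing $q$ conditions on sections of $F^*E$. For our bundle, only two conditions are needed on the $(n-1)$-dimensional space which parametrises these copies. So $n-3$ copies survive in $F^*E'$, and $E'$ is not nef.

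\subsection{Ampleness}

The general facts about nef and ample classes used below hold in every characteristic; see \cite[Chapter 1]{La}.

\begin{lemma}\label{lem:ample}
Let $E$ be a vector bundle on $B$. Suppose that $F^*E$ contains a subsheaf $G$ of full rank which has a filtration whose quotients are line bundles of positive degree. Then $L=\OO_{\PP(E)}(1)$ is ample.
\end{lemma}

\begin{proof}
Let $\Phi$ be the class of a fibre of $\PP(E)\to B$. We show that $L-q^{-1}\Phi$ is nef. It is positive on curves in fibres, so let $\Gamma$ be an irreducible curve which dominates $B$. Let $\Gamma'$ be the normalisation of $(\Gamma\times_BC)_{\rm red}$, and let $\delta$ be its degree over $C$. The pull-back of $L$ to $\Gamma'$ receives a non-zero map from the pull-back of $G$, and hence from the pull-back of one of the quotients of the filtration. Its degree is therefore at least $\delta$. The degree of $\Phi$ on $\Gamma'$ is $q\delta$, and nefness follows.

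The class $L+c\Phi$ is ample for large $c$. Thus $L$ is a proper convex combination of a nef class and an ample class, so it is ample.
\end{proof}

\subsection{Upper bounds for Seshadri constants}

In this subsection $L$ is an ample line bundle on a smooth projective variety $X$ of dimension at least $2$. The first lemma is a form of the standard bound for $\eps(L,x)$ in terms of subvarieties through $x$ \cite[Proposition 5.1.9]{La}.

\begin{lemma}\label{lem:upper}
Let $Z$ be a projective variety of dimension $s$, let $f:Z\to X$ be a morphism, and let $z$ be a smooth point of $Z$ which is isolated in the fibre over $x=f(z)$. Suppose that
\[
\mm_x\OO_{Z,z}\subseteq(t^q,z_2,\dots,z_s)
\]
for some regular system of parameters $t,z_2,\dots,z_s$ at $z$. Then
\[
q\,\eps(L,x)^s\leq (f^*L)^s.
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps(L,x)$. Let $\widetilde Z$ be the blow-up of the ideal $\mathfrak b=\mm_x\OO_Z$, write $\mathfrak b\,\OO_{\widetilde Z}=\OO(-D)$, and let $N$ be the pull-back of $L$ to $\widetilde Z$. The variety $\widetilde Z$ maps to the blow-up of $X$ at $x$, and $D$ is the pull-back of $D_x$. Hence $N-\eps D$ is nef.

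Since $z$ is isolated in the fibre, $D=D_1+D_2$, where $D_1$ lies over $z$ and $D_2$ is effective and disjoint from $D_1$. The class $N-\eps D_1$ is also nef. Indeed, on a curve contained in $D_2$ it agrees with $N$, and on any other curve its degree is at least that of $N-\eps D$. As $N$ is trivial on $D_1$, we obtain
\[
0\leq(N-\eps D_1)^s=(f^*L)^s-\eps^s\,e(\mathfrak b_z),
\]
where $e(\mathfrak b_z)=-(-D_1)^s$ is the Hilbert--Samuel multiplicity of $\mathfrak b$ at $z$ \cite[Section 4.3]{Fu}. Finally, $e(\mathfrak b_z)\geq e(t^q,z_2,\dots,z_s)=q$.
\end{proof}

The second lemma is the usual semicontinuity property. It allows us to work with general points only.

\begin{lemma}\label{lem:semi}
If $\eps(L,x)\leq c$ for all $x$ in a dense subset of $X$, then $\eps(L,x)\leq c$ for all $x\in X$.
\end{lemma}

\begin{proof}
For rational $\delta>0$, we have $\eps(L,x)>\delta$ if and only if $L-\delta D_x$ is ample. The blow-ups of $X$ at its points are the fibres of the blow-up of the diagonal in $X\times X$, and ampleness is an open condition in a proper family. So $\{x:\eps(L,x)>\delta\}$ is open. For $\delta>c$ it misses a dense set, and it is therefore empty.
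\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:3}

\begin{proof}
By the choice of $a$ we have
\begin{equation}\label{eq:a}
a\geq1\qquad\text{and}\qquad q-(n-1)a\geq1.
\end{equation}
Put $N=2q-a$, so that $N\geq q$. Fix distinct $c_1,\dots,c_{2n-1}\in k$, and let $C$ be the smooth projective curve with function field $k(u,y)$, where
\[
y^N=\prod_{j=1}^{2n-1}(u-c_j).
\]
This is an Eisenstein equation at each $c_j$. Hence $u:C\to\PP^1$ has degree $N$, and over $c_j$ there is a single point $P_j$, at which
\begin{equation}\label{eq:ram}
\ord_{P_j}(u-c_j)=N\geq q.
\end{equation}
Write $H=u^*\OO(1)$.

\medskip
\textbf{Constructing $\boldsymbol E$.} Let $W$ and $U$ be the spaces of polynomials in $k[\xi]$ of degree at most $n-1$ and $n-2$ respectively. Multiplication by $\xi-u$ and evaluation at $\xi=u$ give the standard exact sequence
\[
0\to U\otimes\OO(-1)\to W\otimes\OO\to\OO(n-1)\to0
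\]
on $\PP^1$. Its pull-back to $C$ is
\begin{equation}\label{eq:seq}
0\to U\otimes H^{-1}\to W\otimes\OO_C\to H^{n-1}\to0.
\end{equation}
On $B$, define
\[
E_0=\ker\Big(W\otimes\OO_B\to\bigoplus_{j=1}^{2n-1}\OO_B/\mm_{F(P_j)}\Big),
\]
where the $j$-th map is evaluation at $\xi=c_j$. Let $A$ be a line bundle of degree $2$ on $B$, and put $E=E_0\otimes A$. Then $E$ has rank $n$ and degree $2n-(2n-1)=1$.

\medskip
\textbf{Proving ampleness.} Since $F$ is flat, $F^*E_0$ is the kernel of the map
\[
W\otimes\OO_C\to\bigoplus_j\OO_C/\mm_{P_j}^q
\]
given by the same evaluations. By \eqref{eq:ram}, evaluation at $\xi=c_j$ agrees with evaluation at $\xi=u$ modulo $\mm_{P_j}^q$. So $F^*E_0$ is the inverse image of $H^{n-1}(-q\sum_jP_j)$ in \eqref{eq:seq}. After twisting by $F^*A$ we obtain an exact sequence
\[
0\to U\otimes M\to F^*E\to M'\to0,
\]
in which $M=F^*A\otimes H^{-1}$ and $M'$ are line bundles. We have $\deg M=2q-N=a$ and $\deg F^*E=q$, so $\deg M'=q-(n-1)a$. Both line bundles have positive degree by \eqref{eq:a}, and $L$ is ample by Lemma~\ref{lem:ample}.

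\medskip
\textbf{Estimating $\boldsymbol{\eps(L,x)}$.} Away from the points $F(P_j)$, the variety $X=\PP(E)=\PP(E_0)$ is identified with $B\times\PP(W)$. Consider a point $x=(F(P),[\lambda])$, where $P\neq P_j$ for all $j$ and $\lambda$ is a non-zero linear form on $W$. The conditions
\[
\lambda(\phi)=\lambda(\xi\phi)=0
\]
define a subspace of $U$ of dimension at least $n-3$. Choose a subspace $U_\lambda$ of it of dimension exactly $n-3$, and let
\[
Q=F^*E/(U_\lambda\otimes M),\qquad Z=\PP(Q)\subseteq\PP(F^*E)=X\times_BC.
\]
The sheaf $Q$ is a vector bundle of rank $3$, so $Z$ is a smooth threefold. The projection $f:Z\to X$ is finite, and
\[
(f^*L)^3=\deg Q=q-(n-3)a.
\]

For $\phi\in U_\lambda$, the function $\lambda\big((\xi-u)\phi\big)=\lambda(\xi\phi)-u\lambda(\phi)$ vanishes identically on $C$. Hence, over a neighbourhood of $P$, the constant section $C\times\{[\lambda]\}$ is contained in $Z$. Let $z=(P,[\lambda])$, let $t$ be a uniformiser at $P$, and let $z_2,z_3$ be local equations for this section in $Z$. Then $t,z_2,z_3$ is a regular system of parameters at $z$. Along the section, $f$ is given by $F$ in the first coordinate and is constant in the second, so $\mm_x$ pulls back to $(t^q)$ there. In other words,
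\[
\mm_x\OO_{Z,z}\subseteq(t^q,z_2,z_3).
\]
Lemma~\ref{lem:upper} now gives $q\,\eps(L,x)^3\leq q-(n-3)a$. This holds on a dense open subset of $X$, and therefore everywhere by Lemma~\ref{lem:semi}.
\end{proof}

\section{Preliminaries for the fibre product Theorem~\ref{thm:two}}\label{sec:4}

Let $R=r_1\cdots r_m$. Since the $r_i$ are pairwise coprime, a tensor product of bundles of these ranks can have slope $1/R$. We shall choose the $E_i$ so that each $F^*E_i$ differs from a twist of the trivial bundle by a bounded amount. Then $X\times_BC$ is nearly a product, and $L$ has degree about $q/R$ on its constant sections. We shall also arrange that the fibre of $X\times_BC\to X$ over a general point lies on a surface $C\times\Gamma$, where $\Gamma$ is a rational curve of degree less than $\sum_i r_i^2$. Lemma~\ref{lem:upper} will be applied to this surface.

Two ingredients are needed. The first is a matrix of small degree for each rank. The second is a single curve $C$ which is adapted to all these matrices at once.

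\subsection{A matrix of rational functions}

Fix $r\geq2$ with $p\nmid r$. Define polynomials
\[
h_0=1,\qquad h_j=1+u^j\quad(1\leq j\leq r-1),\qquad h=h_0h_1\cdots h_{r-1}.
\]
For $j\geq1$ we have $h_j^r\equiv1+ru^j \pmod{u^{j+1}}$. As $r\neq0$ in $k$, the elements $h_0^r,\dots,h_{r-1}^r$ form a basis of $k[u]/(u^r)$. Let $T$ be the matrix of multiplication by $u$ in this basis. It is a nilpotent matrix with entries in $k$. Put
\[
\Lambda=h^{-1}\operatorname{diag}(h_0^r,\dots,h_{r-1}^r),\qquad \gamma(u)=\Lambda\,(I-u^{-1}T).
\]
Both $\Lambda$ and $\gamma$ lie in $\SL_r(k(u))$. Matrices act on column vectors, and $\OO_c$ denotes the local ring of $\PP^1$ at $c$.

\begin{lemma}\label{lem:matrix}
For each $c\in\PP^1$ there are a basis $\mathbf w_{c,0},\dots,\mathbf w_{c,r-1}$ of $k^r$ and integers $a_{c,0},\dots,a_{c,r-1}$, with sum $a_c$, such that
\[
\gamma\,\OO_c^{\oplus r}=\bigoplus_{j=0}^{r-1}\pi_c(u)^{\,ra_{c,j}-a_c}\,\OO_c\,\mathbf w_{c,j}.
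\]
These integers vanish unless $c$ is $0$, $\infty$ or a root of $h$, and
\[
\sum_{c\in\PP^1}a_c=1.
\]
Moreover, $\gamma$ is not the product of a rational function and a constant matrix.
\end{lemma}

\begin{proof}
Let $\mathbf e_0,\dots,\mathbf e_{r-1}$ be the standard basis. If $c\neq0$, then $I-u^{-1}T\in\SL_r(\OO_c)$, so $\gamma\,\OO_c^{\oplus r}=\Lambda\,\OO_c^{\oplus r}$. We take $\mathbf w_{c,j}=\mathbf e_j$ and $a_{c,j}=\ord_ch_j$. Then $a_c=\ord_ch$. Since $h(0)\neq0$, the sum of these numbers over all $c\neq0$ is zero.

At $c=0$, consider the surjection
\[
\rho:\OO_0^{\oplus r}\to\OO_0/(u^r),\qquad (s_j)\mapsto\sum_jh_j^rs_j.
\]
By the definition of $T$, its kernel contains $(uI-T)\OO_0^{\oplus r}$. The two submodules coincide, because $\det(uI-T)=u^r$ and so both have colength $r$. All the $h_j$ are units at $0$, and therefore
\[
\gamma\,\OO_0^{\oplus r}=u^{-1}\Lambda\ker\rho=u^{-1}\Big\{(s_j)\in\OO_0^{\oplus r}:\sum_js_j\equiv0\ \ (\mathrm{mod}\ u^r)\Big\}.
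\]
This module has the basis $u^{r-1}\mathbf e_0$, $u^{-1}(\mathbf e_j-\mathbf e_0)$ for $j\geq1$. So we may take $(a_{0,j})_j=(1,0,\dots,0)$, which gives $a_0=1$. The module is not a scalar multiple of $\OO_0^{\oplus r}$, and the last assertion follows.
\end{proof}

We next join $\gamma$ to a constant matrix. Let $\Pi$ be the permutation matrix of an $r$-cycle, and put
\[
\gamma(u,\tau)=\big(\tau\Lambda+(1-\tau)\Pi\big)\big(I-\tau u^{-1}T\big).
\]
Thus $\gamma(u,1)=\gamma(u)$ and $\gamma(u,0)=\Pi$.

\begin{lemma}\label{lem:path}
The determinant of $\gamma(u,\tau)$ is $\tau^r+(-1)^{r-1}(1-\tau)^r$; in particular, it does not depend on $u$. The entries of $u\,h(u)\,\gamma(u,\tau)$ are polynomials of degree at most $r^2-r+1$ in $u$.
\end{lemma}

\begin{proof}
The second factor is unipotent. In the expansion of the determinant of the first factor, only the identity permutation and the $r$-cycle contribute, and $\det\Lambda=1$. This proves the first assertion. The second holds because $h$ and all the $h_j^r$ have degree at most $r(r-1)$.
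\end{proof}

\subsection{A curve with prescribed ramification}

\begin{lemma}\label{lem:curve}
Let $S$ and $\Omega$ be finite subsets of $\PP^1$ containing $\infty$, and let $v_1,\dots,v_m$ be distinct points outside $\Omega$. Let $\kappa,e_1,\dots,e_m$ be positive integers such that
\[
e_1\geq\kappa q\,|\Omega|\qquad\text{and}\qquad e_l>e_1+\cdots+e_{l-1}\quad(2\leq l\leq m).
\]
Then there are a smooth projective curve $C$, with function field $K$, and non-constant functions $u\in K$ and $v\in K^q$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item For each $c\in S$, the fibre $u^{-1}(c)$ consists of $m$ points $P_{c,1},\dots,P_{c,m}$. At $P_{c,l}$ we have
\[
\ord\pi_c(u)=e_l\qquad\text{and}\qquad\ord(v-v_l)\geq\kappa e_l.
\]
\item If $v(P)=\omega\in\Omega$, then $u(P)\notin S$ and
\[
\ord_P\big(u-u(P)\big)\geq\kappa\ord_P\pi_\omega(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
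Choose integers $n_\omega\geq\kappa q$, for $\omega\in\Omega$, whose sum is $e_1+\cdots+e_m$. Choose a prime $\sigma>\kappa e_m$, and a set $S'\subseteq\PP^1\setminus S$ of $\sigma|S|$ points. Write $y_l=v_l^{1/q}$. Let $\varphi(u)$ and $\psi(y)$ be rational functions on $\PP^1$ with divisors
\[
\operatorname{div}\varphi=\sigma\sum_{c\in S}[c]-\sum_{c'\in S'}[c'],\qquad
\operatorname{div}\psi=\sum_{l=1}^me_l\,[y_l]-\sum_{\omega\in\Omega}n_\omega\,[\omega^{1/q}].
\]
Their fibre product $\{\varphi(u)=\psi(y)\}$ is a curve in $\PP^1\times\PP^1$ which is finite over both factors. Let $C_0$ be an irreducible component with its reduced structure, let $C$ be the normalisation of $C_0$, and put $v=y^q$.

Suppose that $u(P)=c\in S$. Then $\psi(y)$ vanishes at $P$, so $y(P)=y_l$ for some $l$, and
\[
\sigma\ord_P\pi_c(u)=e_l\ord_P(y-y_l).
\]
As $\sigma$ is prime to $e_l$, the number $\ord_P\pi_c(u)$ is a positive multiple of $e_l$. The sum of these numbers over all $P$ above $(c,y_l)$ is the intersection multiplicity of $C_0$ with the line $u=c$ at that point. This is at most the corresponding multiplicity for the whole fibre product, which is $\ord_{y_l}\psi=e_l$. So there is at most one point $P$ above $(c,y_l)$. If there is one, then
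\[
\ord_P\pi_c(u)=e_l\qquad\text{and}\qquad\ord_P(v-v_l)=q\sigma\geq\kappa e_l.
\]

Let $I_c$ be the set of $l$ for which such a point exists. Then $\sum_{l\in I_c}e_l$ is the degree of $u$. Distinct subsets of $\{e_1,\dots,e_m\}$ have distinct sums, so $I_c$ does not depend on $c$. Each value $y_l$ is taken by $y$ at some point of $C$, and there $\varphi(u)=0$, so that $u\in S$. Hence $I_c=\{1,\dots,m\}$, and (i) is proved.

Now suppose that $v(P)=\omega\in\Omega$. Then $\varphi(u)=\psi(y)$ has a pole at $P$, so $u(P)\in S'$. Comparing the orders of the poles, we find that
\[
\ord_P\big(u-u(P)\big)=n_\omega\ord_P\pi_{\omega^{1/q}}(y)=\frac{n_\omega}{q}\ord_P\pi_\omega(v),
\]
which gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:5}

\textbf{Structure of the proof.} In \textbf{Step 1} we fix matrices $g_i(u,v)$ and numerical data, none of which depends on $q$. In \textbf{Step 2} we construct the curve $C$ and the bundles $E_i$. \textbf{Step 3} shows that $g_i$ nearly trivialises $F^*E_i$, up to a twist, and \textbf{Step 4} deduces that $L$ is ample. In \textbf{Step 5} we construct the surface to which Lemma~\ref{lem:upper} is applied. It is here that the condition $v\in K^q$ matters: the function $v$ is constant to order $q$ at each point, so only the degree of $g_i$ in $u$ enters the estimate.

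\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $R=r_1\cdots r_m$.

\medskip
\textbf{Step 1: Fixing the data.} Let $\gamma_i(u)$ and $\gamma_i(u,\tau)$ be the matrices of Section~\ref{sec:4} for $r=r_i$. Denote the associated objects by $h^{(i)}$, $\Pi_i$, $\mathbf w^{(i)}_{c,j}$, $a^{(i)}_{c,j}$ and $a^{(i)}_c$. Fix distinct $v_1,\dots,v_m\in k$, and polynomials $\tau_i\in k[v]$ with $\tau_i(v_i)=1$ and $\tau_i(v_l)=0$ for $l\neq i$. Put
\[
g_i(u,v)=\gamma_i\big(u,\tau_i(v)\big).
\]
Then
\begin{equation}\label{eq:special}
g_i(u,v_i)=\gamma_i(u),\qquad g_i(u,v_l)=\Pi_i\quad(l\neq i).
\end{equation}
By Lemma~\ref{lem:path}, $\det g_i$ is a polynomial in $v$ alone, and it does not vanish at any $v_l$. Let $\Omega$ consist of $\infty$ and the roots of the polynomials $\det g_i$. Let $S$ consist of $0$, $\infty$ and the roots of the polynomials $h^{(i)}$. The entries of $g_i$ and $g_i^{-1}$ are regular on $(\PP^1\setminus S)\times(\PP^1\setminus\Omega)$.

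Let $\nu$ be an upper bound for the orders of the poles of all these entries along the lines $u=c$ ($c\in S$) and $v=\omega$ ($\omega\in\Omega$). Put $\kappa=2\nu+1$. At the point $(c,v_l)$ the matrices $\pi_c(u)^\nu g_i^{\pm1}$ are regular, so
\begin{equation}\label{eq:near1}
g_i(u,v_l)^{-1}g_i(u,v)=I+\frac{v-v_l}{\pi_c(u)^{2\nu}}\cdot\big(\text{a matrix regular at }(c,v_l)\big).
\end{equation}
In the same way, for $u_0\notin S$ and $\omega\in\Omega$,
\begin{equation}\label{eq:near2}
g_i(u_0,v)^{-1}g_i(u,v)=I+\frac{u-u_0}{\pi_\omega(v)^{2\nu}}\cdot\big(\text{a matrix regular at }(u_0,\omega)\big).
\end{equation}

Since the $r_i$ are pairwise coprime, we may choose positive integers $\mu_i$ with
\[
\mu_iR/r_i\equiv-1\pmod{r_i}.
\]
Then $\sum_i\mu_iR/r_i\equiv-1\pmod R$, and so
\begin{equation}\label{eq:crt}
\sum_{i=1}^m\frac{\mu_i}{r_i}=b-\frac1R
\end{equation}
for some integer $b$. Only the residue classes of the $\mu_i$ have been prescribed, so we may also require that
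\[
\frac{\mu_1}{r_1}\geq\kappa|\Omega|\qquad\text{and}\qquad\frac{\mu_l}{r_l}>\sum_{i<l}\frac{\mu_i}{r_i}\quad(2\leq l\leq m).
\]

From now on $q$ is a sufficiently large power of $p$. The constants implicit in the notation $O(\cdot)$ depend only on the data just fixed.

\medskip
\textbf{Step 2: Constructing the bundles.} Put $e_i=\lceil q\mu_i/r_i\rceil$, so that
\begin{equation}\label{eq:round}
0\leq e_ir_i-q\mu_i<r_i.
\end{equation}
For large $q$ the hypotheses of Lemma~\ref{lem:curve} hold. Let $C$, $u$, $v$ and $P_{c,l}$ be given by that lemma. We now regard $g_i=g_i(u,v)$ as an element of $\GL_{r_i}(K)$.

We define a vector bundle $E_i$ on $B$, with generic fibre $(K^q)^{\oplus r_i}$, by specifying its stalk at each point $F(P)$. Let $t$ be a uniformiser at $P$.
\begin{enumerate}[(a)]
\item If $P=P_{c,i}$ for some $c\in S$, the stalk is
\[
\bigoplus_j t^{\,q\mu_ia^{(i)}_{c,j}}\,\OO_{F(P)}\,\mathbf w^{(i)}_{c,j}.
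\]
\item If $v(P)\in\Omega$, the stalk is $g_i(u(P),v)\,\OO_{F(P)}^{\oplus r_i}$. The matrix here lies in $\GL_{r_i}(K^q)$, because $u(P)$ is a constant outside $S$ and $v$ is a non-constant element of $K^q$.
\item At all other points the stalk is $\OO_{F(P)}^{\oplus r_i}$.
\end{enumerate}
Cases (a) and (b) are disjoint and involve finitely many points, so these stalks define a vector bundle of rank $r_i$. The bundle $F^*E_i$ has generic fibre $K^{\oplus r_i}$, and its stalks are obtained by replacing $\OO_{F(P)}$ with $\OO_P$ above.

\medskip
\textbf{Step 3: Comparing $\boldsymbol{F^*E_i}$ with a trivial bundle.} Define divisors on $C$ by
\[
\Delta_i=e_i\sum_{c\in S}a^{(i)}_c\,P_{c,i},\qquad
\Theta_i=r_i\sum_{c\in S}\Big(\max_j\big|a^{(i)}_{c,j}\big|\Big)P_{c,i}.
\]
By Lemma~\ref{lem:matrix},
\begin{equation}\label{eq:degs}
\deg\Delta_i=e_i\qquad\text{and}\qquad0\leq\deg\Theta_i=O(1).
\end{equation}

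\begin{claim}\label{claim}
As subsheaves of the constant sheaf $K^{\oplus r_i}$,
\[
\OO_C(-\Delta_i-\Theta_i)^{\oplus r_i}\ \subseteq\ g_i^{-1}F^*E_i\ \subseteq\ \OO_C(-\Delta_i+\Theta_i)^{\oplus r_i}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
We compare $(F^*E_i)_P$ with $g_i\OO_P^{\oplus r_i}$ at each point $P$. The divisors $\Delta_i$ and $\Theta_i$ are supported on the points $P_{c,i}$, so elsewhere we must show that these two modules are equal.

$\bullet$ Suppose that $u(P)\notin S$ and $v(P)\notin\Omega$. Then $g_i\in\GL_{r_i}(\OO_P)$, and both modules are $\OO_P^{\oplus r_i}$.

$\bullet$ Suppose that $v(P)\in\Omega$. By \eqref{eq:near2}, Lemma~\ref{lem:curve}(ii) and the inequality $\kappa>2\nu$, the matrix $g_i(u(P),v)^{-1}g_i$ is regular at $P$ with value $I$. Hence
\[
g_i\OO_P^{\oplus r_i}=g_i(u(P),v)\,\OO_P^{\oplus r_i}=(F^*E_i)_P.
\]

$\bullet$ Suppose that $u(P)=c\in S$, so that $P=P_{c,l}$ for some $l$. By \eqref{eq:near1} and Lemma~\ref{lem:curve}(i) we similarly have $g_i\OO_P^{\oplus r_i}=g_i(u,v_l)\,\OO_P^{\oplus r_i}$. If $l\neq i$, then by \eqref{eq:special} this is $\OO_P^{\oplus r_i}=(F^*E_i)_P$.

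If $l=i$, it is $\gamma_i(u)\,\OO_P^{\oplus r_i}$. Since $\pi_c(u)$ has order $e_i$ at $P$, Lemma~\ref{lem:matrix} shows that the stalk of $g_i\,\OO_C(-\Delta_i)^{\oplus r_i}$ at $P$ is
\[
t^{\,e_ia^{(i)}_c}\,\gamma_i(u)\,\OO_P^{\oplus r_i}=\bigoplus_jt^{\,e_ir_ia^{(i)}_{c,j}}\,\OO_P\,\mathbf w^{(i)}_{c,j}.
\]
The stalk of $F^*E_i$ is given by the same expression with $q\mu_i$ in place of $e_ir_i$. By \eqref{eq:round}, corresponding exponents differ by at most $r_i|a^{(i)}_{c,j}|$. This is at most the coefficient of $P$ in $\Theta_i$, and both inclusions follow.
\end{proof}

\textbf{Step 4: Proving ampleness.} Let $A$ be a line bundle of degree $b$ on $B$, and put
\[
E=A\otimes E_1\otimes\cdots\otimes E_m.
\]
The Segre map embeds $X=\PP(E_1)\times_B\cdots\times_B\PP(E_m)$ in $\PP(E)$. Let $L$ be the restriction of $\OO_{\PP(E)}(1)$. It is the tensor product of the pull-backs of $A$ and of the $\OO_{\PP(E_i)}(1)$. Define two line bundles on $C$ by
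\[
M_\pm=F^*A\otimes\OO_C\Big(\sum_i(-\Delta_i\pm\Theta_i)\Big).
\]
By \eqref{eq:crt}, \eqref{eq:round} and \eqref{eq:degs},
\begin{equation}\label{eq:M}
\deg M_\pm=qb-\sum_ie_i+O(1)=\frac qR+O(1).
\end{equation}
For large $q$ both degrees are positive. By Claim~\ref{claim}, $F^*E$ contains a subsheaf of full rank which is isomorphic to $M_-^{\oplus R}$. So $\OO_{\PP(E)}(1)$ is ample by Lemma~\ref{lem:ample}, and hence so is $L$.

\medskip
\textbf{Step 5: Estimating $\boldsymbol{\eps(L,x)}$.} Let $P\in C$ be a point with
\[
u_0:=u(P)\notin S\qquad\text{and}\qquad v_0:=v(P)\notin\Omega.
\]
Near $F(P)$ we have $E_i=\OO_B^{\oplus r_i}$. A point of $X$ over $F(P)$ therefore has the form
\[
x=\big(F(P),[\lambda_1],\dots,[\lambda_m]\big),
\]
where $\lambda_i\in k^{r_i}$ is a non-zero row vector. Let $\zeta$ be the coordinate on a new copy of $\PP^1$. We call $x$ \emph{good} if the rational map $\zeta\mapsto[\lambda_1g_1(\zeta,v_0)]$ is not constant.

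This is an open condition on $(v_0,[\lambda_1])\in(\PP^1\setminus\Omega)\times\PP^{r_1-1}$. It is satisfied for $v_0=v_1$ and some $\lambda_1$: otherwise $\gamma_1$ would be a rational function times a constant matrix, contrary to Lemma~\ref{lem:matrix}. As $v$ is non-constant, the good points are dense in $X$. By Lemma~\ref{lem:semi}, we may assume that $x$ is good.

On $C\times\PP^1$ consider the row vectors of rational functions
\[
\ell_i=\lambda_i\,g_i(\zeta,v_0)\,g_i(u,v)^{-1},
\]
and the point $z=(P,u_0)$. Each $\ell_i$ is regular at $z$, with value $\lambda_i$. Together with $F$, these vectors define a rational map
\[
f=\big(F,[\ell_1],\dots,[\ell_m]\big):C\times\PP^1\dashrightarrow X,
\]
which is regular at $z$ and satisfies $f(z)=x$. We establish three properties of $f$.

\medskip
$\bullet$ \emph{The point $z$ is isolated in the fibre over $x$.} This fibre is contained in $\{P\}\times\PP^1$. On that line $[\ell_1]$ is not constant, since $x$ is good.

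\medskip
$\bullet$ \emph{If $t$ is a uniformiser at $P$, then $\mm_x$ pulls back into the ideal $(t^q,\zeta-u)$.} Note that $t,\zeta-u$ is a regular system of parameters at $z$. The function $v-v_0$ is a $q$-th power which vanishes at $P$, so it lies in $(t^q)$. Hence, modulo $(t^q,\zeta-u)$,
\[
\ell_i\equiv\lambda_i\,g_i(u,v_0)\,g_i(u,v_0)^{-1}=\lambda_i.
\]
So the local coordinates on the fibres of the $\PP(E_i)$, centred at the $[\lambda_i]$, pull back into this ideal. The same is true of the local coordinate $t^q$ on $B$. These coordinates generate $\mm_x$.

\medskip
$\bullet$ \emph{The map $f$ has small degree with respect to $L$.} Put $d_i=r_i^2-r_i+1$ and $d=\sum_id_i$. By Lemma~\ref{lem:path}, the entries of $\zeta\,h^{(i)}(\zeta)\,\lambda_i\,g_i(\zeta,v_0)$ are polynomials of degree at most $d_i$. Together with the second inclusion in Claim~\ref{claim}, this shows that $\zeta\,h^{(i)}(\zeta)\,\ell_i$ defines a homomorphism
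\[
\mathrm{pr}_1^*F^*E_i\to\OO_C(-\Delta_i+\Theta_i)\boxtimes\OO_{\PP^1}(d_i)
\]
on all of $C\times\PP^1$. Its image is the target multiplied by an ideal sheaf $\mathcal I_i$. This ideal is trivial at $z$, because $u_0h^{(i)}(u_0)\lambda_i\neq0$.

Let $Z$ be the blow-up of $C\times\PP^1$ along $\mathcal I_1\cdots\mathcal I_m$. It is isomorphic to $C\times\PP^1$ near $z$. Each $\mathcal I_i\OO_Z$ is invertible, so $f$ extends to a morphism $f:Z\to X$. Moreover
\[
f^*L=N-D,
\]
where $N$ is the pull-back of $M_+\boxtimes\OO_{\PP^1}(d)$ and $D$ is an effective Cartier divisor. Both $f^*L$ and $N$ are nef, and so
\[
(f^*L)^2\leq f^*L\cdot N\leq N^2=2d\deg M_+.
\]

\medskip
We can now apply Lemma~\ref{lem:upper} to $f:Z\to X$. Using \eqref{eq:M}, we obtain
\[
\eps(L,x)^2\leq\frac{2d\deg M_+}{q}=\frac{2d}{R}+O\Big(\frac1q\Big).
\]
The right-hand side does not depend on $x$. Since $d<r_1^2+\cdots+r_m^2$, the theorem follows on taking $q$ large enough.
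\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $n$ is large. Let $Y$ be the largest integer such that the sum of the primes up to $Y$ is at most $n$. By the prime number theorem this sum is $(1+o(1))Y^2/(2\log Y)$, and so $Y=(1+o(1))\sqrt{n\log n}$. Let $r_1,\dots,r_m$ be the primes up to $Y$ other than $p$. At most one prime has been omitted, so
\[
\log(r_1\cdots r_m)=(1+o(1))Y
\]
uniformly in $p$. Also $\sum_ir_i^2\leq Y^3$. Theorem~\ref{thm:two} gives a pair $(X',L')$ of dimension $n'\leq n$ with
\[
\eps(L',x)\leq\exp\big(-(\tfrac12-o(1))Y\big)\qquad\text{for every }x\in X'.
\]
Take $X=X'\times\PP^{n-n'}$ and $L=L'\boxtimes\OO(1)$. By considering the curves contained in $X'\times\{x''\}$, we see that $\eps(L,(x,x''))\leq\eps(L',x)$ at every point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} F. Balla\"y, \emph{Lower bounds for Seshadri constants via successive minima of line bundles}, arXiv:2203.07149.

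\bibitem{Br} H. Brenner, \emph{There is no Bogomolov type restriction theorem for strong semistability in positive characteristic}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem{BK} H. Brenner and A. Kaid, \emph{An explicit example of Frobenius periodicity}, J. Pure Appl. Algebra \textbf{217} (2013).

\bibitem{CN} P. Cascini and M. Nakamaye, \emph{Seshadri constants on smooth threefolds}, Adv. Geom. \textbf{14} (2014).

\bibitem{De} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Complex algebraic varieties (Bayreuth, 1990), Springer, 1992, 87--104.

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.

\bibitem{FM} M. Fulger and T. Murayama, \emph{Seshadri constants for vector bundles}, arXiv:1903.00610.

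\bibitem{Fu} W. Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem{Gi} D. Gieseker, \emph{Stable vector bundles and the Frobenius morphism}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973).

\bibitem{Hac} C. D. Hacon, \emph{Remarks on Seshadri constants of vector bundles}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem{Har} R. Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. \textbf{43} (1971).

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{MS} M. Musta\c{t}\u{a} and K. Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014); arXiv:1203.1081.

\bibitem{Na} M. Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3285--3297.

\bibitem{Ro} L. R\"osler, \emph{On Seshadri constants of adjoint divisors on surfaces and threefolds in arbitrary characteristic}, arXiv:2601.16094.

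\bibitem{Sa} K. Sato, \emph{Boundedness of weak Fano threefolds with fixed Gorenstein index in positive characteristic}, arXiv:2403.02596.

\end{thebibliography}

\end{document}
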